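\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsfonts,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{clai}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sU}{\mathsf{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cs}{\mathbin{\sharp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RP}{\mathbb{RP}}

\title[Indexed links of non-singular Morse--Smale flows]{The indexed links of non-singular Morse--Smale flows on $3$-manifolds without $S^1\times S^2$ summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the indexed links formed by the closed orbits of non-singular Morse--Smale flows on all closed orientable $3$-manifolds without $S^1\times S^2$ summands, and in particular on all graph manifolds. The answer is an explicit numerical condition on the prime and JSJ decompositions of the link exterior. It also decides, in every closed orientable $3$-manifold, the links with no split unknot of index $1$. For the links that remain, we show that the problem contains the computation of the Heegaard genus of an arbitrary closed orientable $3$-manifold.
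\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historic remarks and the aim of the paper}
A smooth flow on a closed manifold is a \emph{non-singular Morse--Smale flow}, or \emph{NMS flow}, if its chain recurrent set is a finite union of hyperbolic closed orbits whose stable and unstable manifolds meet transversely. Asimov \cite{As} related these flows to round handle decompositions and deduced that, from dimension four on, the Euler characteristic is the only obstruction to their existence. Dimension three is more rigid. By Morgan \cite{Mo}, a closed orientable irreducible $3$-manifold carries an NMS flow exactly when it is a graph manifold. He also showed that every closed orientable $3$-manifold carries one after connected sum with enough copies of $S^1\times S^2$.

A closed orbit of an NMS flow on a $3$-manifold has an \emph{index} $0$, $1$ or $2$, the dimension of its strong unstable manifold. The closed orbits together with their indices form the \emph{indexed link} of the flow.

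\begin{question}\label{q.main}
Which indexed links in a closed orientable $3$-manifold are the indexed links of NMS flows?
\end{question}

For $S^3$, Sasano \cite{Sa} gave a partial answer and Wada \cite{Wa} a complete one: the links are generated from the Hopf link by certain split sums, connected sums and cablings. Kobayashi \cite{Ko} studied the link types in irreducible simple manifolds, and Casasayas, Mart\'inez Alfaro and Nunes \cite{CMN} carried Wada's description over to integrable Hamiltonian systems.

The most general answer so far is due to Chen and Yu \cite{CY}, who treat the \emph{ordinary} graph manifolds. These are the closed irreducible graph manifolds whose Seifert pieces have unique fibrations, orientable bases and no fibers of multiplicity $2$, apart from the Seifert manifolds over $S^2$ with three singular fibers. Their theorem generates the indexed links from certain unions of Seifert fibers, by a change of regular fibers followed by Wada's operations. For $S^1\times S^2$, the fat round handles and the Lyapunov graphs have been studied by Cordero, Mart\'inez Alfaro and Vindel \cite{CMV} and by Chen \cite{Ch}.

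The aim of this paper is to answer Question \ref{q.main} for every closed orientable $3$-manifold without an $S^1\times S^2$ summand. This includes all graph manifolds and their connected sums. The answer is a test applied to the given link. Since Wada's operations can erase components, such a test is not evident from a generating process, even in $S^3$.

\subsection{Some concepts and notations}

\subsubsection{Pairs and their prime decomposition}
A \emph{pair} $X=(M,l)$ is a closed connected oriented $3$-manifold $M$ together with a possibly empty link $l$ whose components carry indices $0$, $1$ or $2$. Pairs are considered up to diffeomorphisms preserving orientation and indices. The components of index $0$, $1$, $2$ are called \emph{sinks}, \emph{saddles}, \emph{sources} respectively. Sinks and sources are \emph{extremal}.

We call $X$ \emph{realizable} if $l$ is the indexed link of an NMS flow on $M$. We write $N(k)$ for a tubular neighborhood of a component $k$ and $E(X)$ for the exterior of $l$, and we call $X$ \emph{irreducible} if $E(X)$ is irreducible. If $K$ is a set of components of $l$, then $X-K$ denotes $(M,l\smallsetminus K)$. Connected sums of pairs are formed along balls disjoint from the links.

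Three pairs play a special role:
\begin{itemize}
\item $\sU$ is $S^3$ with an unknot of index $1$;
\item $\sP$ is $\RP^3$ with a core of its genus one Heegaard splitting, of index $1$;
\item $\sS$ is $S^1\times S^2$ with the empty link.
\end{itemize}
By the Kneser--Milnor theorem applied to $E(X)$, every pair can be written as
\begin{equation}\label{e.prime}
X=X_1\cs\cdots\cs X_n\cs w\sU\cs p\sP\cs q\sS ,
\end{equation}
where the $X_i$ are irreducible and different from $\sU$, $\sP$ and $(S^3,\varnothing)$. The summands are unique up to order. Indeed, the usual proof \cite[Theorem 1.5]{Ha} does not touch $\partial E(X)$, so it respects meridians and indices. We write $n(X)$, $w(X)$, $q(X)$ when necessary.

The equality $q=0$ says that $E(X)$ contains no non-separating sphere. It holds for every link if $M$ has no $S^1\times S^2$ summand. The equality $w=0$ says that no saddle bounds a disk disjoint from the rest of $l$.

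\subsubsection{Seifert pieces of the exterior}
Cut $E(X)$ along disjoint tori, and let $V$ be one of the pieces, equipped with a Seifert fibration. For a saddle $r$ with $\partial N(r)\subset\partial V$, let $\Delta(r)$ be the minimal intersection number on $\partial N(r)$ of the meridian of $r$ with a regular fiber. We attach the following numbers to $V$:
\begin{itemize}
\item $\gamma$ is twice the genus of the base if the base is orientable, and its number of cross-caps otherwise;
\item $c$ is the number of singular fibers;
\item $j$ is the number of components of $\partial V$ that come from the cutting tori;
\item $z$ is the number of extremal components $k$ with $\partial N(k)\subset\partial V$;
\item $a$, $b$, $e$ are the numbers of saddles $r$ with $\partial N(r)\subset \partial V$ for which $\Delta(r)=1$, $\Delta(r)=2$, $\Delta(r)\notin\{1,2\}$ respectively.
\end{itemize}
The \emph{excess} of $V$ is
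\[
\eps=a-(z+j+c+e+\gamma-2).
\]
A \emph{fibered structure} on an irreducible pair $X$ is a choice of a Seifert fibration on each JSJ piece of $E(X)$. There is none if some piece is not a Seifert manifold.

\subsubsection{The defect}
Let $X=(M,l)$ be irreducible. A \emph{completion} of $X$ is a link $K$ of sources and sinks, disjoint from $l$, such that $(M,l\cup K)$ is irreducible and realizable. The \emph{defect} $\delta(X)$ is the least number of components of a completion, or $\infty$ if there is none. Thus $X$ is realizable if and only if $\delta(X)=0$.

Let $\sigma(X)\in\{0,1,2\}$ be the number of indices among $0$ and $2$ that do not occur in $l$. Then $\delta(X)\geq\sigma(X)$. We call $X$ \emph{elementary} if $E(X)$ is $S^3$, a lens space, a solid torus or $T^2\times I$.

\subsection{Main results}
The first result settles the irreducible pairs, with no assumption on $M$.

\begin{theorem}\label{t.irr}
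An irreducible pair $X=(M,l)$ is realizable if and only if $l$ contains a source and a sink, and $X$ has a fibered structure such that:
\begin{enumerate}
\item every JSJ piece of $E(X)$ satisfies $c=e=0$ and $z+j=a-\gamma+2$;
\item every separating JSJ torus of $E(X)$ has an extremal component on each side.
\end{enumerate}
\end{theorem}

The second result is the main theorem of the paper.

\begin{theorem}\label{t.main}
Write the pair $X=(M,l)$ as in \eqref{e.prime}, and assume that $q=0$ or $w=0$. Then $X$ is realizable if and only if $q=0$, the link $l$ contains a source and a sink, and one of the following holds:
\begin{enumerate}[(a)]
\item $n=1$, $w=0$ and $\delta(X_1)=0$;
\item $n\geq2$, $w\geq n-1$ and $\displaystyle\sum_{i=1}^n\max\{\delta(X_i),1\}\leq 2n-2$.
\end{enumerate}
In particular, this criterion applies to every indexed link in a closed orientable $3$-manifold without an $S^1\times S^2$ summand.
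\end{theorem}

The criterion is made explicit by a formula for the defect. In it, sums run over the JSJ pieces of $E(X)$. We call a fibered structure \emph{admissible} if:
\begin{enumerate}[({A}1)]
\item every piece has $\eps\geq0$;
\item $\sum(c+e+\eps)\geq\sigma(X)$;
\item each side of every separating JSJ torus contains a piece with $z+c+e+\eps>0$.
\end{enumerate}

\begin{theorem}\label{t.defect}
Let $X=(M,l)$ be irreducible.
\begin{enumerate}
\item If $X$ is elementary, then $\delta(X)=\sigma(X)$, unless $l$ consists of two sources or of two sinks, in which case $\delta(X)=\infty$.
\item If $X$ is not elementary, then $\delta(X)$ is the minimum of
\[
\max\Big\{\sigma(X),\ \sum\big(c+e+\lceil \eps/2\rceil\big)\Big\}
\]
over the admissible fibered structures, and is $\infty$ if there is none.
\end{enumerate}
\end{theorem}

There is almost no choice in (2). If $l=\varnothing$, the proof shows that $\delta(X)=\infty$. If $l\neq\varnothing$, each Seifert piece has a single fibration up to isotopy, apart from the twisted $I$-bundle over the Klein bottle, which has two.

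\begin{example}
In the Poincar\'e sphere, give the singular fibers of multiplicities $2,3,5$ the indices $1,0,2$. The exterior is a single piece with $z=2$, $b=1$ and $a=c=e=j=\gamma=0$. So this link is realizable.

A non-trivial torus knot of index $1$ in $S^3$ has $a=1$, $c=2$ and $\eps=1$, so its defect is $3$. An extremal unknot has defect $1$. Hence the split union of this torus knot, $m$ extremal unknots and $w$ unknots of index $1$ is realizable if and only if both extremal indices occur and $3\leq m\leq w$.
\end{example}

The last result shows what happens when $q$ and $w$ are both positive.

\begin{theorem}\label{t.wild}
\begin{enumerate}
\item If the link of a pair $X$ contains a source and a sink, then $X\cs 2q\sU\cs q\sS$ is realizable for all sufficiently large $q$.
\item Let $M$ be a closed orientable $3$-manifold of Heegaard genus $g(M)$. The trivial link in $M\cs q(S^1\times S^2)$ with one source, one sink and $2q$ saddles is realizable if and only if $g(M)<q$.
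\end{enumerate}
\end{theorem}

\subsection{Further remarks}
The equation in Theorem \ref{t.irr} extends the counting condition of Chen and Yu \cite{CY}. The difference is that we decompose the exterior of the link instead of $M$. Once the saddles are drilled out, the blocks of the flow have unique fibrations, and the exceptional graph manifolds need no separate treatment. A description by generators and operations, for all pairs with $q=0$, is obtained along the way (Corollary \ref{c.ess}).

We do not classify the realizable pairs with $q\geq1$ and $w\geq1$. Theorem \ref{t.wild} shows that the answer there is of a different nature. The exterior can have hyperbolic pieces, and a criterion for trivial links alone would determine the Heegaard genus, an invariant that is NP-hard to compute \cite{BDS}.

The description of fat round handles used below goes back to Morgan \cite{Mo}, Wada \cite{Wa}, and Chen and Yu \cite{CY}. We prove what we need, because $M$ may be reducible here. Theorem \ref{t.wild}(1) is a version for links of Morgan's stabilization result.

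\subsection{Outline of the article}
Section \ref{s.pre} recalls round handles and Seifert manifolds. Section \ref{s.links} studies how an indexed link splits along spheres. Section \ref{s.lya} constructs Lyapunov graphs and proves Theorem \ref{t.irr}. Theorems \ref{t.defect}, \ref{t.main} and \ref{t.wild} are proved in Sections \ref{s.defect}, \ref{s.main} and \ref{s.wild}.

\section{Preliminary}\label{s.pre}

\subsection{FRH decompositions}
We abbreviate ``round $\nu$-handle'' to \emph{$\nu$-RH}. A $0$-RH is a solid torus attached along the empty set, and a $2$-RH is a solid torus attached along its whole boundary. A $1$-RH is one of the two solid tori
\[
[0,1]\times[-1,1]^2\big/(0,x,y)\sim(1,\pm x,\pm y),
\]
attached along the set $\{|x|=1\}$. It is \emph{untwisted} if both signs are $+$ and \emph{twisted} if both are $-$. The attaching set consists of two annuli in the first case and one in the second. Their cores are the \emph{attaching circles}.

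An \emph{RH decomposition} of a pair $(M,l)$ is a filtration $\varnothing=M_0\subset\dots\subset M_m=M$ in which each $M_i$ is obtained by attaching an RH to $M_{i-1}$, and the cores of the $\nu$-RHs are exactly the components of $l$ of index $2-\nu$. The following is our only dynamical input.

\begin{theorem}[Asimov \cite{As}, Morgan \cite{Mo}; see also \cite{Wa,CY}]\label{t.AM}
A pair is realizable if and only if it has an RH decomposition.
\end{theorem}

The components of the surfaces $\partial M_i$ are called \emph{levels}. Let $A$ be the union of the levels to which a given $1$-RH is attached. Attaching it to the top of a collar $A\times[0,1]$ gives a \emph{fat round $1$-handle}, or \emph{$1$-FRH}, $C$. Its \emph{incoming} boundary is $\partial_-C=A\times\{0\}$, and the rest $\partial_+C$ of its boundary is \emph{outgoing}. We also regard $0$-RHs and $2$-RHs as FRHs, with outgoing and incoming boundary respectively.

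After being pushed apart, the levels cut $M$ into FRHs, one for each component of $l$. The dual directed graph is the \emph{Lyapunov graph} (see Franks \cite{Fr}). It has no directed cycle. Conversely, FRHs glued outgoing side to incoming side along a graph without directed cycles can be ordered so as to give an RH decomposition.

\begin{lemm}\label{l.levels}
Fix an RH decomposition of $X=(M,l)$.
\begin{enumerate}
\item The link $l$ contains a source and a sink, and every separating level has an extremal component on each side.
\item If no level is a sphere, then all levels are tori. This is the case if $q(X)=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Every $1$-FRH has both incoming and outgoing boundary. So a maximal directed path through any edge of the Lyapunov graph runs from a source to a sink. This gives (1).

Every FRH $C$ satisfies $\chi(C)=\chi(\partial_-C)$ and $\chi(\partial C)=2\chi(C)$. Hence $\chi(\partial_-C)=\chi(\partial_+C)$. Summing over the FRHs in $M_i$ gives $\chi(\partial M_i)=0$, which proves the first assertion of (2). Summing over the FRHs on one side of a separating level shows that this level is a torus. If $q(X)=0$, every sphere disjoint from $l$ separates, so no level is a sphere.
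\end{proof}

\begin{defi}
An RH decomposition is \emph{essential} if all levels are tori and every attaching circle is essential in its level.
\end{defi}

\begin{lemm}\label{l.blocks}
A $1$-FRH $C$ of an essential decomposition has a Seifert fibration of one of the following types, in which its saddle $r$ is a fiber:
\begin{enumerate}[(i)]
\item the base is a pair of pants, and there is no singular fiber;
\item the base is a M\"obius band with a hole, and there is no singular fiber;
\item the base is an annulus, and $r$ is the only singular fiber, of multiplicity $2$.
\end{enumerate}
Type (iii) occurs exactly when the $1$-RH is twisted. Conversely, take an oriented Seifert manifold with a fiber $r$ as in (i), (ii) or (iii), and divide its boundary tori in any way into two non-empty sets $\partial_-$ and $\partial_+$. The result is a $1$-FRH with core $r$ and essential attaching circles.
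\end{lemm}

\begin{proof}
Disjoint essential curves in a torus are parallel, so we can fiber the incoming tori by circles parallel to the attaching circles. Fiber the $1$-RH by the images of the segments $[0,1]\times\{\mathrm{pt}\}$. In the untwisted case, the base of $C$ is obtained by attaching the square $[-1,1]^2$ along two opposite sides to one or two annuli. This gives (i) or (ii). In the twisted case, the quotient of the square by $\pm1$ is attached along one arc to an annulus. This gives (iii).

Conversely, each of the three bases arises in this way from a collar of the chosen incoming circles, with the center of the square at the image of $r$. Take preimages.
\end{proof}

We write $C_r$ for the $1$-FRH of the saddle $r$, and $C_r^\circ$ for $C_r$ with an open fibered neighborhood of $r$ removed. In an essential decomposition, $C_r^\circ$ is a circle bundle over a surface $F_r$, and
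\begin{equation}\label{e.chi}
(\chi(F_r),\Delta(r))=
\begin{cases}(-2,1)&\text{if the $1$-RH is untwisted,}\\(-1,2)&\text{if it is twisted.}\end{cases}
\end{equation}

The next lemma is one of Wada's cabling operations.

\begin{lemm}\label{l.cable}
Suppose that $X$ has an essential decomposition, and let $k$ be extremal. Change $k$ into a saddle, and add a $(2,1)$-cable of $k$ carrying the former index of $k$. The new pair has an essential decomposition.
\end{lemm}

\begin{proof}
Fiber the RH of $k$ by $(2,1)$-curves. It is the union of a neighborhood of a regular fiber and a Seifert manifold of type (iii). Apply Lemma \ref{l.blocks}.
\end{proof}

\subsection{Seifert manifolds}
We use the following standard facts; see \cite[Chapters 1 and 2]{Ha} and \cite[Sections 1.5 and 1.6]{AFW}.
\begin{enumerate}[({F}1)]
\item A compact orientable Seifert manifold with non-empty boundary is irreducible. Its boundary is incompressible unless it is a solid torus. A union of irreducible manifolds along incompressible boundary tori is irreducible.
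\item Such a Seifert manifold has a base orbifold of negative Euler characteristic, unless it is a solid torus, $T^2\times I$, or the twisted $I$-bundle over the Klein bottle. When this characteristic is negative, the fibration is unique up to isotopy.
\item Suppose that disjoint tori cut a compact orientable $3$-manifold into Seifert manifolds with boundary whose base orbifolds have negative Euler characteristic. Discard the tori on which the fibers from the two sides are isotopic, and join the fibrations across them. What remains is the JSJ decomposition.
\end{enumerate}

\section{Indexed links and spheres}\label{s.links}

A \emph{mixed decomposition} of a pair is defined like an RH decomposition, except that ordinary handles are also allowed. Its levels are defined as before.

\begin{lemm}\label{l.trade}
Consider a mixed decomposition of a pair $X$.
\begin{enumerate}
\item Suppose that an untwisted $1$-RH has an inessential attaching circle. Then $X=X'\cs\sU$, and replacing this RH by a $2$-handle followed by a $1$-handle gives a mixed decomposition of $X'$.
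\item Suppose that a $2$-handle is immediately followed by a $1$-handle with a foot on a level that meets the $2$-handle. Then replacing these two handles by an untwisted $1$-RH gives a mixed decomposition of $X\cs\sU$.
\item Suppose that a twisted $1$-RH has an inessential attaching circle. Then $X=X'\cs\sP$, and omitting this RH gives a mixed decomposition of $X'$. Conversely, inserting such an RH at any level gives a mixed decomposition of $X\cs\sP$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $R$ be a $1$-RH with core $r$, attached to $W=M_{i-1}$ and having an inessential attaching circle. Choose an innermost such circle. There is then a disk $D\subset\partial W$ that contains the corresponding attaching annulus and misses the other one, if there are two. Let $B\cong D\times I$ be the part of a collar of $\partial W$ below $D$. Removing $B$ does not change $W$ up to diffeomorphism. Put $H=R\cup B$. This is a solid torus with a $2$-handle attached.

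If $R$ is untwisted, the $2$-handle is attached along a longitude. So $H$ is a ball in which $r$ is unknotted, and $H$ misses the other components of the link. It meets the rest of $W$ in an annulus and a disk, disjoint from each other. Up to diffeomorphism there is only one ball with such a pattern on its boundary. Now take a $2$-handle, and a $1$-handle with exactly one foot on a side of it. Their union is also such a ball: the annulus is the attaching region of the $2$-handle, and the disk is the other foot. This proves (1).

In (2), isotope the given foot onto a side of the $2$-handle, and the other foot off the $2$-handle. Then read the same identification backwards.

If $R$ is twisted, the $2$-handle is attached along a curve that runs twice along $r$. So $(H,r)$ is $\sP$ with a ball removed, and $H$ meets the rest of $W$ in a disk. This proves (3).
\end{proof}

\begin{defi}
Let $Y'$ and $Y''$ be pairs. Let $K'$ be empty or a single sink of $Y'$, and let $K''$ be empty or a single source of $Y''$. We call $(Y'-K')\cs(Y''-K'')\cs\sU$ a \emph{join} of $Y'$ and $Y''$.
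\end{defi}

Joins are Wada's split sum operations, numbered I--IV in \cite{CY}.

\begin{prop}\label{p.join}
\begin{enumerate}
\item Joins of realizable pairs are realizable. If $Y$ is realizable, then so is $Y\cs\sP$.
\item Suppose that $q(Y)=0$ and that $Y$ has an RH decomposition which is not essential. Then $Y$ is a join of two realizable pairs, or $Y=Y'\cs\sP$ with $Y'$ realizable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The second assertion follows from Lemma \ref{l.trade}(3). For the first, take RH decompositions of $Y'$ and $Y''$. If $K'$ is a sink, replace its $2$-RH by a $2$-handle and a $3$-handle. If $K'$ is empty, insert a cancelling pair of a $2$-handle and a $3$-handle at some level. In the same way, give $Y''-K''$ a mixed decomposition whose ordinary handles are a $0$-handle followed by a $1$-handle.

Form the connected sum by removing the $3$-handle and the $0$-handle and identifying their boundary spheres. Attach first the RHs that preceded the ordinary handles in the two decompositions, then the $2$-handle, then the $1$-handle, and then the remaining RHs. The identified sphere is a level that meets the $2$-handle and contains a foot of the $1$-handle. Lemma \ref{l.trade}(2) gives an RH decomposition of the join.

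(2) By Lemma \ref{l.levels} all levels are tori, so some attaching circle is inessential. If its RH is twisted, apply Lemma \ref{l.trade}(3). Otherwise write $Y=Z\cs\sU$ and replace the RH as in Lemma \ref{l.trade}(1). The $2$-handle is attached to a torus, so it creates a spherical level $\Sigma$. The $1$-handle has a foot on $\Sigma$, because no sphere is left once it has been attached.

Since $q(Z)=0$, the sphere $\Sigma$ separates. Cut along it, and cap the incoming side with a $3$-handle and the outgoing side with a $0$-handle. This gives $Z=Z'\cs Z''$, where both summands inherit mixed decompositions. The ordinary handles of $Z'$ are the $2$-handle and the $3$-handle, and those of $Z''$ are the $0$-handle and the $1$-handle.

If the $2$-handle is attached along an inessential circle, it cancels the $3$-handle. Otherwise these two handles and a collar of the torus form a $2$-RH. Hence $Z'=Y'-K'$, where $Y'$ is realizable and $K'$ is empty or a sink. Likewise, the $1$-handle cancels the $0$-handle if it has one foot on it, and forms a $0$-RH with it if it has two. Hence $Z''=Y''-K''$, where $Y''$ is realizable and $K''$ is empty or a source.
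\end{proof}

Joins erase extremal components, so we must understand the effect of erasing. In an essential decomposition, call an extremal component $k$ \emph{degenerate} if its RH is adjacent to a $1$-FRH whose fiber is isotopic, in the common torus, to the meridian of $k$.

Let $K$ be a set of non-degenerate extremal components. For a saddle $r$, let $Q_r$ be the union of $C_r^\circ$ with the adjacent RHs of components of $K$. The fibration of $C_r^\circ$ extends to a Seifert fibration of $Q_r$, in which these components of $K$ are fibers.

\begin{lemm}\label{l.erase}
Let $Y$ have an essential decomposition, let $K$ be a set of extremal components, and put $X=Y-K$.
\begin{enumerate}
\item If no component of $K$ is degenerate, then $X$ is irreducible or $X=\sS$. In particular, $Y$ is irreducible.
\item If $k\in K$ is degenerate and $q(X)=0$, then
\[
Y-k=(Y'-k')\cs(Y''-k'')\cs\sU\qquad\text{or}\qquad Y-k=(Y'-k')\cs\sP ,
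\]
where $Y'$ and $Y''$ are realizable and $k'$, $k''$ are extremal.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) If there is no saddle, then $Y$ consists of one $0$-RH and one $2$-RH. So $E(X)$ is $T^2\times I$, a solid torus, or a closed manifold of Heegaard genus at most one, and the claim holds.

Otherwise $E(X)$ is the union of the $Q_r$ along tori. If some $Q_r$ is a solid torus, its only boundary component is $\partial N(r)$, so $E(X)=Q_r$. If none is, (F1) shows that $E(X)$ is irreducible.

(2) This is the familiar effect of filling a Seifert manifold along a fiber \cite{He}. Let $C_r$ be adjacent to $k$, and let $\partial_0$ be the boundary circle of $F_r$ corresponding to $k$. An arc in $F_r$ with both ends on $\partial_0$ gives a sphere in $E(Y-k)$: take its preimage and add two meridian disks of $k$. A non-separating arc would give a non-separating sphere, which contradicts $q(X)=0$. So $F_r$ is planar. Besides $\partial_0$, it has three boundary circles in type (i) and two in type (iii).

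Choose two such arcs in type (i), and one in type (iii), that cut $F_r$ into annuli, each containing one of these circles. Cut along the corresponding spheres and cap them with balls. This turns the union of $C_r^\circ$ and the RH of $k$ into solid tori, one for each annulus, whose meridians are fibers. By \eqref{e.chi}, the solid torus bounded by $\partial N(r)$ forms with $N(r)$ the pair $\sU$ in type (i), and $\sP$ in type (iii).

Regard each of the other solid tori as a $0$-RH if its boundary was outgoing for $C_r$, and as a $2$-RH if it was incoming. This creates no directed cycle. Since the spheres separate, we obtain RH decompositions of two pairs $Y'$, $Y''$ in type (i), and of one pair $Y'$ in type (iii). Let $k'$ and $k''$ be the cores of the new RHs.
\end{proof}

\begin{coro}\label{c.ess}
\begin{enumerate}
\item A pair is irreducible and realizable if and only if it has an essential decomposition.
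\item A pair with $q=0$ is realizable if and only if it is obtained from irreducible realizable pairs by finitely many joins and sums with $\sP$.
\item A realizable pair with $w=0$ has $q=0$.
\end{enumerate}
\end{coro}

\begin{proof}
One direction of (1) is Lemma \ref{l.erase}(1). For the other, suppose that an irreducible pair has an RH decomposition which is not essential. By Proposition \ref{p.join}(2) it has $\sU$ or $\sP$ as a summand, so it equals $\sU$ or $\sP$. But these pairs have no source. Statement (2) follows from (1) and Proposition \ref{p.join}, by induction on the number of saddles.

For (3), take an RH decomposition. By Lemma \ref{l.trade}(1), no untwisted $1$-RH has an inessential attaching circle. Omit the twisted ones that have, using Lemma \ref{l.trade}(3); this does not change $q$. No RH can now be attached to a sphere, so no level is a sphere. By Lemma \ref{l.levels} the decomposition is essential, and by (1) we have $q=0$.
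\end{proof}

\section{Lyapunov graphs and the proof of Theorem \ref{t.irr}}\label{s.lya}

The following lemma is a variant of the orientation lemma in \cite[Section 4]{CY} and of the $st$-numberings of \cite{LEC}. Graphs may have loops and multiple edges. A \emph{bridge} is an edge whose removal disconnects the graph.

\begin{lemm}\label{l.height}
Let $G$ be a finite connected graph in which some vertices of degree one are marked as sources or sinks, both kinds occurring. Suppose that every bridge has a marked vertex on each side. Then the half-edges of $G$ can be given distinct real heights such that, if each edge is directed from its lower half to its higher half:
\begin{enumerate}
\item edges leave the sources and enter the sinks;
\item at each unmarked vertex, the lowest half-edge is incoming and the highest is outgoing.
\end{enumerate}
\end{lemm}

\begin{proof}
Start with a simple path from a source to a sink, with increasing heights. Suppose that heights satisfying (1) and (2) have been chosen on a connected subgraph $G'\neq G$. Some edge $\eta$ outside $G'$ has an end at a vertex $v$ of $G'$, and $v$ is unmarked.

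There is a path that starts at $v$ along $\eta$, repeats no edge, has distinct interior vertices outside $G'$, and ends at an unmarked vertex of $G'$ (possibly $v$) or at a marked vertex outside $G'$. Otherwise $\eta$ would be a bridge with no marked vertex on its far side.

Give the first half-edge of this path a new height strictly between the lowest and highest heights at $v$. If the path ends in $G'$, treat its last half-edge in the same way. If it ends at a sink or a source, give the last half-edge a height respectively above or below that of the first. Interpolate monotonically along the path. Conditions (1) and (2) hold on the enlarged subgraph, and we continue.
\end{proof}

\begin{prop}\label{p.real}
Let $X=(M,l)$ be a pair whose link contains a source and a sink. Suppose that a family of disjoint tori cuts $E(X)$ into circle bundles with $e=\eps=0$, and that each separating torus of the family has an extremal component on each side. Then $X$ has an essential decomposition.
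\end{prop}

\begin{proof}
Form the graph with a vertex for each piece and an edge for each torus. For each extremal component, add a marked vertex joined to the adjacent piece. Lemma \ref{l.height} applies; choose heights as it provides.

Fix a piece $V$. It has $m=z+j\geq2$ half-edges. Glue back the neighborhoods of the saddles on $\partial V$. Since $e=0$, the fibration extends, and these saddles become $a$ regular fibers and $b$ fibers of multiplicity $2$. The base $B$ has $m$ boundary circles, one for each half-edge.

Build a model of $B$ as a chain that starts at the circle of the lowest half-edge and ends at that of the highest. Glue in succession:
\begin{itemize}
\item $b$ annuli, each with one cone point of order $2$;
\item $\gamma$ M\"obius bands with a hole if $B$ is non-orientable, or else $\gamma$ pairs of pants that alternately split one circle into two and merge these two into one;
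\item $m-2$ pairs of pants, one for each remaining half-edge, in order of height. The third boundary circle of each corresponds to its half-edge, and is incoming or outgoing as the half-edge is.
\end{itemize}
The last two groups contain $\gamma+m-2$ surfaces, and this number is $a$ because $\eps=0$. Mark one point in each of them. By the classification of surfaces, the model can be identified with $B$ so that boundary circles, cone points and marked points go to the corresponding boundary circles and images of saddles. By Lemma \ref{l.blocks}, the preimages of the surfaces of the chain are $1$-FRHs with essential attaching circles. If the chain is empty, then $V\cong T^2\times I$ and we treat it as a collar.

Give each FRH of the last group the height of its half-edge. Give the earlier ones increasing heights between those of the two lowest half-edges of $V$. Do this for every piece, and give the RHs of the sources and sinks the heights $-\infty$ and $+\infty$. Heights now increase along every edge of the Lyapunov graph. So there is no directed cycle, and we have an essential decomposition.
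\end{proof}

\begin{proof}[Proof of Theorem \ref{t.irr}]
\emph{Sufficiency.} Condition (1) says that $c=e=\eps=0$. Apply Proposition \ref{p.real} and Theorem \ref{t.AM}.

\emph{Necessity.} By Corollary \ref{c.ess}, $X$ has an essential decomposition, and by Lemma \ref{l.levels} it has a source and a sink. If there is no saddle, then $E(X)=T^2\times I$, and a product fibration has $z=2$ and satisfies (1).

Otherwise $E(X)$ is the union of the circle bundles $C_r^\circ$. By (F3), each JSJ piece is a union of some of them, and each JSJ torus is a level. So $c=e=0$, and (2) follows from Lemma \ref{l.levels}. Computing the Euler characteristic of the base of a piece in two ways, using \eqref{e.chi}, gives
\[
2-\gamma-(z+j+a+b)=-2a-b .
\]
This is the equation in (1).
\end{proof}

The conditions on the fibered structure do not distinguish sources from sinks. This has the following consequence.

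\begin{coro}\label{c.relabel}
An irreducible realizable pair remains realizable if the indices $0$ and $2$ are redistributed among its extremal components in any way in which both occur.
\end{coro}

\section{Proof of Theorem \ref{t.defect}}\label{s.defect}

\subsection{Elementary pairs}
If $X$ is elementary, then $l$ is contained in the union of the two cores of a genus one Heegaard splitting of $M$. Suppose that $l$ consists of two sources or two sinks. A completed link would have no saddle, and so would consist of exactly one source and one sink. Hence $\delta(X)=\infty$.

In all other cases, make one core a source and the other a sink, in agreement with $l$ on its extremal components. This pair has an essential decomposition. Apply Lemma \ref{l.cable} to each core that is a saddle of $l$. The result is $l$ with one additional component for each missing extremal index. So $\delta(X)\leq\sigma(X)$, and equality follows.

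From now on $X$ is not elementary, and we write $\sigma=\sigma(X)$.

\subsection{The upper bound}
Fix an admissible fibered structure. For each piece, choose an integer $a'$ with $0\leq a'\leq a$ and $2a'\leq\eps$, and put $d=\eps-2a'$. Let $K_0$ consist of the singular fibers and $d$ regular fibers of each piece. Let $R$ consist, for each piece, of the $e$ saddles with $\Delta\notin\{1,2\}$ and $a'$ of the saddles with $\Delta=1$. Then $K_0\cup R$ has
\[
\nu=\sum(c+d+e+a')=\sum(c+e+\eps-a')
\]
components.

\begin{clai}\label{c.upper}
If $\nu\geq\sigma$, then $\delta(X)\leq\nu$.
\end{clai}

\begin{proof}
In $l\cup K_0$, declare the components of $K_0\cup R$ to be extremal. Since $\nu\geq\sigma$, we can choose their indices so that there is a source and a sink. The JSJ tori of $E(X)$ cut the new exterior into circle bundles in which every saddle has $\Delta\in\{1,2\}$. In each of them, $a$ has become $a-a'$ and $z$ has become $z+c+d+e+a'$. So the new excess is $\eps-2a'-d=0$.

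The new value of $z$ is $z+c+e+\eps-a'$, which is positive whenever $z+c+e+\eps$ is. By (A3), every separating torus has an extremal component on each side. Proposition \ref{p.real} therefore gives an essential decomposition. Now apply Lemma \ref{l.cable} to each component of $R$. This makes it a saddle again and adds one extremal cable. By Corollary \ref{c.ess}(1), these cables and $K_0$ form a completion of $X$ with $\nu$ components.
\end{proof}

Put $\nu_0=\sum(c+e+\lceil\eps/2\rceil)$. We must show that $\delta(X)\leq\max\{\sigma,\nu_0\}$.

\textbf{Case 1.} $\nu_0\geq\sigma$. Take $a'=\lfloor\eps/2\rfloor$ in every piece, so that $\nu=\nu_0$. We need to check that $a'\leq a$. If this fails for a piece, then $\eps\geq2a+2$, and so
\[
z+j+c+e+\gamma=a+2-\eps\leq-a .
\]
Hence $a=z=j=c=e=\gamma=0$ and $\eps=2$. This piece is then all of $E(X)$, and $\nu_0=1<2=\sigma$, a contradiction.

\textbf{Case 2.} $\nu_0<\sigma$. By (A2) we have $\sigma\leq\sum(c+e+\eps)\leq2\nu_0$. So $\nu_0=1$ and $\sigma=\sum(c+e+\eps)=2$. Take $a'=0$ in every piece, so that $\nu=\sigma$.

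In both cases Claim \ref{c.upper} gives the bound.

\subsection{The lower bound}
Let $K$ be a completion of $X$, and fix an essential decomposition of $(M,l\cup K)$. We construct an admissible fibered structure with $\nu_0\leq|K|$. Since also $\sigma\leq|K|$, this will complete the proof.

There is at least one saddle, since $X$ is not elementary. (In particular, no completion exists when $l=\varnothing$.) No component of $K$ is degenerate. Otherwise, by Lemma \ref{l.erase}(2), the irreducible pair $X$ would be $\sU$ or $\sP$, and these are elementary. So $E(X)$ is the union of the Seifert manifolds $Q_r$ of Section \ref{s.links}.

A $Q_r$ with connected boundary is all of $E(X)$. So no $Q_r$ is a solid torus, and if one is the twisted $I$-bundle over the Klein bottle, then it is the only one.

Call a saddle $r$ \emph{passive} if $Q_r\cong T^2\times I$, and \emph{active} otherwise. If $r$ is passive, the second boundary torus of $Q_r$ is shared with $Q_{r'}$ for an active saddle $r'$, since otherwise $E(X)\cong T^2\times I$. We then use the solid torus $Q_r\cup N(r)$ as the tubular neighborhood of $r$. With this choice, $E(X)$ is the union of the $Q_r$ with $r$ active. By (F2) and (F3), their fibrations define a fibered structure on $X$, and all JSJ tori are levels.

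Fix a JSJ piece $V$. All its singular fibers belong to $K$, because the $C_r^\circ$ are circle bundles. Let $d$ be the number of regular fibers of $V$ that belong to $K$. Let $a'$ and $b'$ be the numbers of passive saddles on $\partial V$ with $\Delta=1$ and $\Delta=2$. By \eqref{e.chi}, the $e$ saddles with other values of $\Delta$ are all passive, and the active saddles consist of $a-a'$ untwisted and $b-b'$ twisted ones.

Removing from $V$ the RHs of the $c+d$ components of $K$ leaves the union of the $C_r^\circ$ of these active saddles. The Euler characteristic of its base is therefore
\[
2-\gamma-(z+j+a+b+e)-(c+d)=-2(a-a')-(b-b').
\]
This simplifies to
\begin{equation}\label{e.eps}
\eps=d+2a'+b' ,
\end{equation}
which proves (A1).

Call the RHs of these $c+d$ components, together with the solid tori $Q_r\cup N(r)$ of the passive saddles on $\partial V$, the \emph{terminals} of $V$. Their number is $\tau=c+d+e+a'+b'$. By \eqref{e.eps},
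\begin{equation}\label{e.tau}
c+e+\lceil\eps/2\rceil\ \leq\ \tau\ \leq\ c+e+\eps .
\end{equation}
The terminals of all the pieces are disjoint solid tori bounded by levels, and together they contain $K$. Each contains at least one component of $K$; for a passive saddle this is because $C_r^\circ\not\cong T^2\times I$. Hence $\nu_0\leq\sum\tau\leq|K|$.

If $\sigma\geq1$, then $K\neq\varnothing$, so $\sum\tau\geq1$. If $\sigma=2$, then $\sum\tau\geq2$, because the level bounding a single terminal would have no extremal component on its other side, contrary to Lemma \ref{l.levels}. With \eqref{e.tau}, this proves (A2).

Finally, by Lemma \ref{l.levels}, each side of a separating JSJ torus contains an extremal component of $l\cup K$. So it contains a piece with $z+\tau>0$, and (A3) follows from \eqref{e.tau}. This proves Theorem \ref{t.defect}. \qed

\section{Proof of Theorem \ref{t.main}}\label{s.main}

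By Corollary \ref{c.ess}(3), we may assume that $q=0$.

\textbf{Proof ideas.} A realizable pair is assembled from irreducible ones by a tree of joins. Each edge of the tree produces one copy of $\sU$, and can erase at most one source and one sink. Inequality (b) compares the number of components that must be erased with the sum of the degrees of the tree. The difficulty is that erasing can split an irreducible pair further. We therefore prove necessity for realizable pairs with an arbitrary set of extremal components already erased.

\subsection{Necessity}
For a pair $X$ written as in \eqref{e.prime}, put
\[
\Phi(X)=\sum_{i=1}^n\big(\max\{\delta(X_i),1\}-2\big).
\]
The functions $\Phi$, $n$, $w$ and $q$ are additive under connected sum.

\begin{prop}\label{p.nec}
Let $Y$ be realizable, let $K$ be a set of extremal components of $Y$, and suppose that $X=Y-K$ has $q(X)=0$. Then $n(X)\leq w(X)+1$, and one of the following holds:
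\begin{enumerate}[(i)]
\item $\Phi(X)\leq|K|-2$;
\item $K=\varnothing$, $n(X)=1$, $w(X)=0$ and $\delta(X_1)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the number of saddles. Note that $q(Y)=0$, since $E(Y)\subset E(X)$. Fix an RH decomposition of $Y$. If it is not essential, apply Proposition \ref{p.join}(2). If it is essential and $K$ has a degenerate component, apply Lemma \ref{l.erase}(2). In either situation we obtain realizable pairs with fewer saddles than $Y$, and we are in Case 1 or Case 2 below. The summands of $X$ that occur there have $q=0$, so the induction hypothesis applies to them.

\textbf{Case 1.} $X=(Y'-K')\cs\sP$ with $|K'|=|K|$. The conclusion for $X$ is the same statement as the conclusion for $Y'-K'$.

\textbf{Case 2.} $X=X'\cs X''\cs\sU$, where $X'=Y'-K'$ and $X''=Y''-K''$. Here $K'$ consists of $\kappa'$ components of $K$ and at most one new component, $K''$ consists of $\kappa''$ components of $K$ and at most one new component, and $\kappa'+\kappa''\leq|K|$.

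We have $\Phi(X')\leq\kappa'-1$. This is immediate if (i) holds for $X'$, and if (ii) holds then $\Phi(X')=-1$. Likewise $\Phi(X'')\leq\kappa''-1$. Adding these inequalities gives (i) for $X$. Moreover,
\[
n(X)=n(X')+n(X'')\leq w(X')+w(X'')+2=w(X)+1 .
\]

\textbf{Case 3.} The decomposition is essential and $K$ has no degenerate component. This includes the case with no saddles. By Lemma \ref{l.erase}(1), both $X$ and $Y$ are irreducible. So $n(X)\leq1$, and $K$ is a completion of $X$.

If $n(X)=0$, then $X$ has no extremal component. Hence $|K|\geq2$ and $\Phi(X)=0$, which gives (i). If $n(X)=1$, then $w(X)=0$ and $\delta(X)\leq|K|$. This gives (i) when $K\neq\varnothing$, and (ii) when $K=\varnothing$.
\end{proof}

Now let $X$ be realizable. It has a source and a sink by Lemma \ref{l.levels}. Apply Proposition \ref{p.nec} with $K=\varnothing$. Alternative (ii) is condition (a). Alternative (i) is the inequality on the defects in (b). It forces $n\geq2$, because $\Phi(X)\geq-n$. Together with $w\geq n-1$, this is condition (b).

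\subsection{Sufficiency}
By Proposition \ref{p.join}(1), we may assume that $p=0$. Under (a), the pair $X=X_1$ is realizable. For (b) we use the following claim.

\begin{clai}\label{c.tree}
Let $Y_1,\dots,Y_m$ be realizable pairs. Let $K_i$ be a set of extremal components of $Y_i$, with at most $s_i$ sources and at most $t_i$ sinks. Suppose that $\sum s_i=\sum t_i=m-1$ and, if $m\geq2$, that $s_i+t_i\geq1$ for all $i$. Then
\[
(Y_1-K_1)\cs\cdots\cs(Y_m-K_m)\cs(m-1)\sU
\]
is realizable.
\end{clai}

\begin{proof}
We use induction on $m$. For $m=1$ the set $K_1$ is empty. Let $m\geq2$. Since $\sum(s_i+t_i)<2m$, some $i$ has $s_i+t_i=1$. By the symmetry between sources and sinks, assume that $(s_i,t_i)=(1,0)$.

Choose $h\neq i$ with $t_h\geq1$ and, if $m\geq3$, with $s_h+t_h\geq2$. This is possible. Otherwise $m\geq3$ and every $h$ with $t_h\geq1$ has $(s_h,t_h)=(0,1)$. There would be $m-1$ such indices, and the sum of all the numbers $s$ would be $1<m-1$.

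Let $K'$ consist of one sink of $K_h$ if there is one, and be empty otherwise. The pair $Y=(Y_h-K')\cs(Y_i-K_i)\cs\sU$ is a join, so it is realizable. Drop the index $i$, replace $(Y_h,K_h,s_h,t_h)$ by $(Y,K_h\smallsetminus K',s_h,t_h-1)$, and apply the induction hypothesis.
\end{proof}

Assume (b), and write $\delta_i=\delta(X_i)$. Choose integers $d_i\geq\max\{\delta_i,1\}$ with $\sum d_i=2n-2$. Let $\alpha_i=1$ if $X_i$ has no source and $\alpha_i=0$ otherwise, and define $\beta_i$ in the same way for sinks. Then $\alpha_i+\beta_i=\sigma(X_i)\leq\delta_i\leq d_i$. Since $l$ has a source and a sink, $\sum\alpha_i\leq n-1$ and $\sum\beta_i\leq n-1$.

As the integers $s_i$ range over $\alpha_i\leq s_i\leq d_i-\beta_i$, their sum takes every value from $\sum\alpha_i$ to $2n-2-\sum\beta_i$. So we can arrange that $\sum s_i=n-1$. Put $t_i=d_i-s_i$; then $\sum t_i=n-1$ as well.

Next choose integers $s_i'$ and $t_i'$ with $\alpha_i\leq s_i'\leq s_i$, $\beta_i\leq t_i'\leq t_i$ and $s_i'+t_i'=\delta_i$. By Corollary \ref{c.relabel}, $X_i$ has a completion $K_i$ with $s_i'$ sources and $t_i'$ sinks. Let $Y_i$ be the completed pair, so that $Y_i-K_i=X_i$.

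For $n<i\leq w+1$, let $Y_i$ be the Hopf link in $S^3$ with a source and a sink. Let $K_i$ be the whole link, and put $s_i=t_i=1$. Claim \ref{c.tree} with $m=w+1$ now shows that $X_1\cs\cdots\cs X_n\cs w\sU$ is realizable. This proves Theorem \ref{t.main}. \qed

\section{Proof of Theorem \ref{t.wild}}\label{s.wild}

\begin{lemm}\label{l.stab}
Suppose that $X$ has a mixed decomposition whose ordinary handles are $h$ $1$-handles and $h$ $2$-handles, with all the $1$-handles attached before the $2$-handles. Then $X\cs2q\sU\cs q\sS$ is realizable for every $q\geq h$.
\end{lemm}

\begin{proof}
After inserting cancelling pairs between the $1$-handles and the $2$-handles, we may assume that $h=q$. For each $i=1,\dots,q$, make two insertions:
\begin{itemize}
\item Just before the $i$-th $1$-handle, insert a cancelling $2$-handle and $3$-handle, on a level that contains a foot of that $1$-handle.
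\item Just after the $i$-th $2$-handle, insert a cancelling $0$-handle and $1$-handle, the latter having a foot on a level that meets that $2$-handle.
\end{itemize}
Remove the inserted $3$-handle and $0$-handle, and identify their boundary spheres compatibly with the orientation. This adds a summand $\sS$. The sphere is created before the inserted $1$-handle is attached to it, so the remaining handles still form a mixed decomposition.

We end with a mixed decomposition of $X\cs q\sS$ whose ordinary handles fall into $2q$ consecutive pairs as in Lemma \ref{l.trade}(2). That lemma replaces them by $2q$ round handles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.wild}]
(1) Start with neighborhoods of the sources, as $0$-RHs. Around each saddle take an untwisted $1$-RH, together with two thin solid tori that meet it in its two attaching annuli. Join each thin solid torus to one of the $0$-RHs by a tube, keeping the tubes disjoint from everything else. A thin solid torus together with its tube amounts to a $1$-handle. Attach these $1$-handles, and then the $1$-RHs.

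What remains of $M$, outside the neighborhoods of the sinks, is the exterior of a graph. It is a connected cobordism with both ends non-empty, so it is built from $1$-handles followed by $2$-handles. Finish with the sinks, as $2$-RHs. Since $\chi(M)=0$, there are as many $1$-handles as $2$-handles, and Lemma \ref{l.stab} applies.

(2) Put $g=g(M)$. Let $X$ be $M$ with the trivial link consisting of a source and a sink. The pair in question is $X\cs2q\sU\cs q\sS$.

\emph{Sufficiency.} The pair $X$ is the connected sum of the following three pairs:
\begin{itemize}
\item $S^3$ with an unknotted source, built from a $0$-RH, a $2$-handle and a $3$-handle;
\item $(M,\varnothing)$, built from a $0$-handle, $g$ $1$-handles, $g$ $2$-handles and a $3$-handle;
\item $S^3$ with an unknotted sink, built from a $0$-handle, a $1$-handle and a $2$-RH.
\end{itemize}
Form the sum by removing the $3$-handle of each of the first two pairs and the $0$-handle of the next one. Then rearrange the ordinary handles by index. Lemma \ref{l.stab} applies with $h=g+1$, so the link is realizable when $q>g$.

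\emph{Necessity.} Take an RH decomposition, and reglue its $0$-RH and its $2$-RH by Dehn surgeries of coefficient $2$. Their cores are split unknots, so we obtain an RH decomposition of
\[
M'=M\cs q(S^1\times S^2)\cs\RP^3\cs\RP^3 .
\]
A $\nu$-RH is the union of a $\nu$-handle and a $(\nu+1)$-handle. So $M'$ has a handle decomposition with one $0$-handle and $2q+1$ $1$-handles, and $g(M')\leq2q+1$. By Haken's theorem \cite{Hk}, the Heegaard genus is additive under connected sum. Hence $g+q+2\leq2q+1$, that is, $g<q$.
\end{proof}

\begin{example}
The figure-eight knot has tunnel number one. So $S^3$ is built from a $0$-RH around this knot, a $1$-handle, a $2$-handle and a $2$-RH. By Lemma \ref{l.stab} with $q=1$, a figure-eight knot inside a ball is a closed orbit of an NMS flow on $S^1\times S^2$ with four closed orbits. Thus hyperbolic knots already occur in the simplest manifold that Theorem \ref{t.main} does not cover completely.
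\end{example}

\end{document}
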